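\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{Weighted weak type estimates on the infinite rooted $k$-ary tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the weights for which the centered maximal function on the infinite rooted $k$-ary tree is of weak type $(1,1)$. For $1<p<\infty$ we characterize the weak type $(p,p)$ by a growth condition and a Carleson condition, assuming a logarithmic improvement of a bound that these two conditions already imply. The power of the logarithm is optimal. Without this assumption, the weak type norm can reproduce the $\ell^p$ norm of any nonnegative matrix while all tests on single generations stay bounded. We show that the sufficient condition of Ombrosi and Rivera-R\'{\i}os is not necessary for any $p\ge1$, and we determine the Orlicz maximal functions that are admissible in the Fefferman--Stein inequality.
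\end{abstract}

\maketitle

\section{Introduction and main results}

By Muckenhoupt's theorem \cite{M}, for $1<p<\infty$ the weighted strong and weak type $(p,p)$ estimates for the maximal function on $\mathbb R^n$ are both equivalent to the $A_p$ condition. At $p=1$ the weak type is equivalent to $Mw\lesssim w$. None of these equivalences survives on a regular tree. The strong type has recently been characterized there, and this paper deals with the weak type.

Fix $k\ge2$ and let $T$ be the tree with root $o$ in which every vertex has $k$ children. It carries the graph distance $d$ and the counting measure $|\cdot|$. We write $f(A)=\int_Af=\sum_{x\in A}f(x)$ and $\av f_A=f(A)/|A|$. Closed balls and spheres are denoted by $B(x,r)$ and $S(x,r)$, and
\[
Mf(x)=\sup_{r\ge0}\av{|f|}_{B(x,r)}.
\]
A weight is a strictly positive function, and $\|M\|_{p,w}$ is the norm of $M$ from $L^p(w)$ to $L^{p,\infty}(w)$. Implicit constants may depend on $k$, on $p$ and on the constants in the hypotheses.

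Let $|x|=d(o,x)$, let $T_l=\{x:|x|=l\}$ be the $l$-th generation, and let $x^{(m)}$ be the $m$-th ancestor of $x$. We write $\zeta\preceq z$ if $\zeta$ is $z$ or a descendant of $z$, and we put
\[
D_n(z)=\{y:y^{(n)}=z\},\qquad Q_l(z)=D_{l-|z|}(z)\subset T_l .
\]
The notation $Q_l(z)$ always presupposes $|z|\le l$. For fixed $l$, any two of these sets are nested or disjoint.

The unweighted weak type $(1,1)$ follows from work of Rochberg and Taibleson \cite{RT}, and was proved directly by Cowling, Meda and Setti \cite{CMS} and by Naor and Tao \cite{NT}. Ombrosi, Rivera-R\'{\i}os and Safe \cite{ORS} showed that $M(w^s)^{1/s}\lesssim w$, for some $s>1$, suffices for the weighted weak type $(1,1)$, and that $Mw\lesssim w$ is necessary but not sufficient. After renaming the exponent, the weak type part of the main theorem of Ombrosi and Rivera-R\'{\i}os \cite[Theorem 1.1]{OR} says that $\|M\|_{p,w}<\infty$ if, for some $0<\beta<1$ and all $E$, $F$ and $r$,
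\begin{equation}\label{eq:OR}
\sum_{x\in F}|E\cap S(x,r)|\,w(x)\lesssim k^{r\beta}w(E)^{\beta/p}w(F)^{1-\beta/p}.
\end{equation}
Its other part is a sufficient condition for the strong type.

Yang, Yuan and Zhang \cite{YYZ} have since characterized the strong type for every $p$. They also characterized the weak type for $p<1$ and for radial weights. On hyperbolic spaces, Antezana and Ombrosi \cite[Remark 1.4]{AO} asked whether the analogue of \eqref{eq:OR} is necessary for the weak type. Rana \cite[Theorem B]{R} gave another sufficient condition there and left its necessity open. To our knowledge, the weak type has not been characterized for general weights for any $p\ge1$. Our first result does this at $p=1$.

\begin{thm}\label{thm:one}
For a weight $w$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\|Mf\|_{L^{1,\infty}(w)}\lesssim\|f\|_{L^1(w)}$ for all $f$.
\item[(b)] The same estimate holds for all $f$ supported in a single generation, uniformly in the generation.
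\item[(c)] There is $C$ with the following property. Let $l\ge0$, $t>0$, and let $\{(z_i,m_i)\}$ be a finite family of vertices and nonnegative integers such that $\min_{Q_l(z_i)}w\le t$ for every $i$. Then there is a subfamily $I$, with the sets $Q_l(z_i)$, $i\in I$, pairwise disjoint, such that
\[
w\Big(\bigcup_iD_{m_i}(z_i)\Big)\le Ct\sum_{i\in I}k^{m_i}|Q_l(z_i)|.
\]
\end{enumerate}
\end{thm}

Since $L^{1,\infty}$ is not normable, (a) does not follow from (b) by adding up the generations. The covering condition (c) becomes a Carleson condition when $w$ does not grow at the largest possible rate.

\begin{cor}\label{cor:one}
Suppose that $w(D_m(z))\lesssim k^{(1-\varepsilon)m}w(z)$ for some $\varepsilon>0$. Then $\|M\|_{1,w}<\infty$ if and only if, for all $z$, $l$ and $t>0$,
\begin{equation}\label{eq:C1}
w\big(\{\zeta\preceq z:\min\nolimits_{Q_l(\zeta)}w\le t\}\big)\lesssim t\,|Q_l(z)|.
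\end{equation}
\end{cor}

Now let $1<p<\infty$, $\sigma=w^{1-p'}$ and $\tau_l(\zeta)=\av\sigma_{Q_l(\zeta)}$. We consider the following conditions, for all $z,m,l$ and $\lambda>0$:
\begin{gather}
w(D_m(z))\lesssim k^{pm}w(z),\tag{A}\label{A}\\
\lambda^pw\big(\{\zeta\preceq z:\tau_l(\zeta)>\lambda\}\big)\lesssim\sigma(Q_l(z)).\tag{C}\label{C}
\end{gather}
Keeping only $\zeta=z$ in \eqref{C} gives
\begin{equation}
\sigma(D_n(z))\lesssim k^{p'n}\sigma(z).\tag{B}\label{B}
\end{equation}
Thus \eqref{A} and \eqref{C} imply the case $\gamma=0$ of
\begin{equation}
\av w_{D_n(z)}\av\sigma_{D_n(z)}^{p-1}\lesssim\frac{k^{pn}}{(n+1)^\gamma}.\tag{H$_\gamma$}\label{H}
\end{equation}

\begin{thm}\label{thm:p}
Let $1<p<\infty$. If $\|M\|_{p,w}<\infty$, then \eqref{A} and \eqref{C} hold. The converse is true for every weight that satisfies \eqref{H} with some $\gamma>\max\{1,p-1\}$. It is false in general for $\gamma=\max\{1,p-1\}$.
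\end{thm}

Hypothesis \eqref{H} is very weak: the classical $A_p$ condition would have $1$ on the right-hand side. It holds for every radial weight and, by \cite{YYZ}, whenever $M$ is bounded on $L^p(w)$. Theorem \ref{thm:p} also contains the tree version of Rana's criterion for $p>1$, which consists of \eqref{A} and of \eqref{B} with $p'-\varepsilon$ in place of $p'$ in the exponent. Proposition \ref{prop:cantor} shows that, on the tree, neither that criterion nor \eqref{eq:OR} is necessary.

For $p>1$ we do not give a criterion valid for all weights. The natural candidate, in view of Theorem \ref{thm:one} and of Sawyer's theorems \cite{S1,S2}, is the pair of generation tests
\begin{equation}\label{eq:G}
\|M(f\chi_{T_l})\|_{L^{p,\infty}(w)}+\|\chi_{T_l}Mf\|_{L^{p,\infty}(w)}\le C\|f\|_{L^p(w)}
\quad\text{for all $l$ and $f$}.
\end{equation}
They imply \eqref{A}, \eqref{C}, and the direct and dual weak type testing conditions over the sets $Q_l(z)$. The next theorem disproves this candidate. It also shows that any quantitative characterization must be able to estimate the norm of an arbitrary nonnegative matrix.

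\begin{thm}\label{thm:univ}
Let $1<p<\infty$. There is $C=C(k,p)$ such that the following hold.
\begin{enumerate}
\item[(a)] For every finite matrix $A$ with nonnegative entries there is a weight $w$ that satisfies \eqref{eq:G} and
\[
C^{-1}\big(1+\|A\|_{\ell^p\to\ell^p}\big)\le\|M\|_{p,w}\le C\big(1+\|A\|_{\ell^p\to\ell^p}\big).
\]
\item[(b)] There is a weight that satisfies \eqref{eq:G} and has $\|M\|_{p,w}=\infty$.
\end{enumerate}
\end{thm}

We do not claim that \eqref{eq:OR} implies \eqref{H}. The weights satisfying \eqref{eq:OR} are covered instead by the following statement, which replaces a power gain by a summable one.

\begin{prop}\label{prop:dini}
Let $1<p<\infty$ and $\sum_{j\ge0}\eta_j<\infty$, with $\eta_j\ge0$. Then $\|M\|_{p,w}<\infty$ if, for all $E$, $r$ and $j$,
\[
w\big(\{x:|E\cap S(x,r)|\ge2^j\}\big)\le(\eta_j2^{-j}k^r)^pw(E).
\]
Condition \eqref{eq:OR} implies this with $\eta_j=C2^{-j(1/\beta-1)}$.
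\end{prop}

From now on $f\ge0$. Following \cite{NT} and \cite{YYZ}, we split a sphere according to common ancestors. Put
\[
a_{m,n}f(x)=k^{-m}\av f_{D_n(x^{(m)})},\qquad \cM f=\sup_{r\ge0}\sum_{m+n=r}a_{m,n}f,
\]
with $a_{m,n}f(x)=0$ if $m>|x|$. The sets $D_{r-m}(x^{(m)})$ lie in different generations, cover $S(x,r)$ and are contained in $B(x,r)$. Since $k^r\le|S(x,r)|\le|B(x,r)|\le3k^r$, we have $Mf\le\cM f\le3Mf$, and we work with $\cM$. Note that
\begin{equation}\label{eq:shift}
a_{m+i,n}f(x)=k^{-m}a_{i,n}f(x^{(m)}),\qquad\text{so}\qquad\cM f(x^{(m)})\le k^m\cM f(x).
\end{equation}

Section \ref{sec:ex} contains examples, including those for the last assertion of Theorem \ref{thm:p}. Theorem \ref{thm:univ} is proved in Section \ref{sec:diff}. The positive results are proved in Section \ref{sec:proofs}, which is independent of the two preceding sections. Section \ref{sec:two} gives the sharp Orlicz form of the Fefferman--Stein inequality of \cite{ORS}.

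\section{Examples}\label{sec:ex}

We first explain how \eqref{C} will be checked. If $p>1$ and $n=l-|\zeta|$, then
\begin{equation}\label{eq:tau}
\tau_l(\zeta)^pw(\zeta)=\Big(\frac{\sigma(D_n(\zeta))}{k^{p'n}\sigma(\zeta)}\Big)^{p-1}\sigma(Q_l(\zeta)).
\end{equation}
Call a set of vertices \emph{tame} if $\sigma(D_n(\zeta))\lesssim k^{(p'-\varepsilon)n}\sigma(\zeta)$ on it, for some $\varepsilon>0$. This is the case if $w\ge w(\zeta)$ on the descendants of each of its vertices $\zeta$. On a tame set, \eqref{A} implies \eqref{H} for every $\gamma$.

Summing \eqref{eq:tau} one generation at a time, we see that a tame set contributes $\lesssim\sigma(Q_l(z))$ to the left-hand side of \eqref{C}. Hence, if \eqref{B} holds and $T\setminus X$ is tame, then \eqref{C} follows from
\begin{equation}\label{eq:check}
\sum_{\zeta\in X,\ \zeta\preceq z,\ \tau_l(\zeta)>\lambda}\Big(\frac\lambda{\tau_l(\zeta)}\Big)^p\sigma(Q_l(\zeta))\lesssim\sigma(Q_l(z)).
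\end{equation}
If $\tau_l(\zeta)\simeq c_lk^{\delta|\zeta|}$ on $X$ with $\delta>0$, then \eqref{eq:check} holds by summing a geometric series over the generations.

Given a subtree $K$ containing $o$, we denote by $\pi x$ the vertex of $K$ nearest to $x$.

\begin{prop}\label{prop:cantor}
Let $1\le p<\infty$. Let $K\ni o$ be a subtree in which the vertices of even depth keep all their children and those of odd depth keep one. Put
\[
w(x)=k^{-(p+1)|\pi x|/2}\,k^{-d(x,\pi x)/2}.
\]
Then $\|M\|_{p,w}<\infty$, but \eqref{eq:OR} fails for every $\beta<1$. For $p>1$ the root is not tame.
\end{prop}

\begin{proof}
For $z\in K$ we have $|K\cap D_i(z)|\simeq k^{i/2}$. Grouping the vertices $x$ according to $\pi x$ gives $w(D_m(z))\lesssim k^{m/2}w(z)$ for all $z\in T$.

Let $p=1$. We check \eqref{eq:C1}. If $\zeta\in K$, then $\min_{Q_l(\zeta)}w=k^{-l}$. These vertices count only when $k^{-l}\le t$, and then they contribute $\lesssim k^{-|z|}\le t|Q_l(z)|$. A vertex $\zeta\in T_{l-n}\setminus K$ counts only if $w(\zeta)\le tk^{n/2}$, and there are at most $k^{-n}|Q_l(z)|$ of them below $z$. Summing in $n$ gives \eqref{eq:C1}, and Corollary \ref{cor:one} applies.

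Let $p>1$. Outside $K$ we have $\sigma(D_n(\zeta))=k^{(p'+1)n/2}\sigma(\zeta)$, so $T\setminus K$ is tame. On $K$ we have $\sigma(\zeta)=k^{(p'-1/2)|\zeta|}$ and $\sigma(D_n(\zeta))\simeq k^{p'n}\sigma(\zeta)$. Thus the root is not tame, and $\tau_l(\zeta)\simeq k^{(p'-1)l+|\zeta|/2}$ on $K$, which gives \eqref{C}. The left-hand side of \eqref{H} is $\lesssim k^{n/2}$, so Theorem \ref{thm:p} applies.

Finally, take $F=\{o\}$ and $E=K\cap T_r$ with $r$ even. Then $w(E)=k^{-pr/2}$, and \eqref{eq:OR} reads $k^{r/2}\lesssim k^{\beta r/2}$.
\end{proof}

\begin{prop}\label{prop:comb}
Let $1<p<\infty$. For $\gamma=1$, and also for $\gamma=p-1$, there is a weight that satisfies \eqref{A}, \eqref{C} and \eqref{H} and has $\|M\|_{p,w}=\infty$.
\end{prop}

\begin{proof}
Let $K$ be a comb. Its spine is a ray $o=z_0,z_1,\dots$, and its teeth are rays $z_j=z_{j,0},z_{j,1},\dots$ that leave the spine at once. For $s>1$ put
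\[
U_s(z_{j,i})=\frac{k^{s(i-j)}}{i+1},\qquad V_s(z_{j,i})=k^{s(j-i)}(i+1)^{s-1},
\]
and extend both functions to $T$ by composing with $\pi$. Summing geometric series, we obtain
\[
\frac{U_s(D_n(z_{j,i}))}{U_s(z_{j,i})}\simeq\frac{k^{sn}(i+1)}{i+n+1},\qquad
\frac{V_s(D_n(z_j))}{V_s(z_j)}\simeq k^{sn},
\]
and $V_s(D_n(\zeta))\lesssim k^nV_s(\zeta)$ off the spine. We take $(w,\sigma)=(U_p,V_{p'})$ or $(w,\sigma)=(V_p,U_{p'})$. Both pairs satisfy \eqref{A} and \eqref{B}. Condition \eqref{H} holds with $\gamma=1$ for the first pair and with $\gamma=p-1$ for the second.

For the first pair, the complement of the spine is tame and $\tau_l(z_j)\simeq k^{(p'-1)l+j}$, so \eqref{C} holds. For the second pair, $T\setminus K$ is tame and
\[
\sigma(Q_l(z_{j,i}))\simeq\frac{k^{p'(l-2j)}}{l-j+1},\qquad\tau_l(z_{j,i})\simeq k^i\tau_l(z_j).
\]
So the $j$-th tooth contributes $\lesssim\sigma(Q_l(z_j))$ to \eqref{eq:check}. These quantities sum geometrically in $j$, and \eqref{C} follows.

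The set $Y=\{z_{j,j}:0\le j\le N\}$ lies in $S(z_N,N)$, and $U_s(Y)\simeq\log N$. For the first pair, $\cM\chi_{\{z_N\}}\ge k^{-N}$ on $Y$ and $w(z_N)=k^{-pN}$, so $\|M\|_{p,w}^p\gtrsim\log N$. For the second, $\cM(\sigma\chi_Y)(z_N)\ge k^{-N}\sigma(Y)$ and $w(z_N)=k^{pN}$, so $\|M\|_{p,w}^p\gtrsim(\log N)^{p-1}$.
\end{proof}

\section{Differences with the classical theory}\label{sec:diff}

Theorem \ref{thm:univ} will follow from the next proposition.

\begin{prop}\label{prop:S}
Let $1<p<\infty$. Let $b^1,b^2,\dots$ be a finite or infinite list of nonzero, nonnegative, finitely supported sequences on $\Z$ with $\sum_\alpha\|b^\alpha\|_\infty^p\le1$. For $0\le a\in\ell^p(\Z)$ put
\[
(\cS a)_\alpha=\sup_{s\in\Z}\sum_cb^\alpha_c\,a_{c+s},
\]
and let $\|\cS\|\le\infty$ be the norm of $\cS$ from $\ell^p$ to $\ell^p$. There is a weight that satisfies \eqref{eq:G} and $\|M\|_{p,w}\simeq1+\|\cS\|$, with constants depending only on $k$ and $p$.
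\end{prop}

\begin{proof}
Fix $\theta\in[3/4,1)$ with $\theta^{1-p}\le2$. Translate $b^\alpha$ so that it is supported in some interval $[0,n_\alpha]$, and replace it there by $\max_{c'}\theta^{|c-c'|}b^\alpha_{c'}$. This preserves $\|b^\alpha\|_\infty$. It changes $\|\cS\|$ by a bounded factor, since convolution with $\theta^{|\cdot|}$ is bounded on $\ell^p$. Now $\theta\le b^\alpha_{c+1}/b^\alpha_c\le1/\theta$ for $0\le c<n_\alpha$. We omit $\alpha$ from $b^\alpha$ and $n_\alpha$ when it is clear.

\smallskip\noindent\emph{Step 1: the weight.}
We construct a subtree $K\ni o$ and a positive function $\nu$ on $K$. We will have $\nu(o)=1$, and $\nu(z)$ will be the sum of $\nu$ over the children of $z$ in $K$. Put $\rho(z)=k^{2|z|}\nu(z)$.

A \emph{block} of type $\alpha$ with \emph{top} $z_0$ starts with a descending path $z_0,\dots,z_n$ on which
\[
\nu(z_{c+1})=q_c\nu(z_c),\qquad q_c=k^{-2}b_{c+1}/b_c\in[\theta k^{-2},1/3].
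\]
Thus $\rho(z_c)=\rho(z_0)b_c/b_0$. Each $z_c$ with $c<n$ has exactly one more child in $K$, of mass $(1-q_c)\nu(z_c)$. These children, and the \emph{foot} $z_n$, are continued by unbranched paths of positive length. Along such a path $\rho$ is multiplied by $k^2\ge4$ at each step. We can therefore make the paths so long that, at each endpoint,
\begin{equation}\label{eq:top}
\rho\text{ is at least twice the sum of its values at all strict ancestors.}
\end{equation}
The endpoints are the tops of the blocks of the next stage. Starting at $o$, we use $N_1$ stages of type $1$, then $N_2$ stages of type $2$, and so on. If the list is finite, we end with unbranched rays.

Let $Z_\alpha$ be the set of feet of type $\alpha$. We choose $N_\alpha$ so large that
\[
\kappa_\alpha:=\frac{k^{2n}b_0}{b_nN_\alpha}\le2^{-\alpha}(n+2)^{-p}.
\]
If $z\in Z_\alpha$ has top $z_0$, then $\kappa_\alpha\nu(z)=\nu(z_0)/N_\alpha$. Hence
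\begin{equation}\label{eq:carl}
\sum_{z\in Z_\alpha}\kappa_\alpha\nu(z)=1,\qquad
\sum_{z\in Z_\alpha,\ z\preceq\zeta}\kappa_\alpha\nu(z)\le2\nu(\zeta)\quad(\zeta\in K).
\end{equation}
In the second sum, at most one foot has its top strictly above $\zeta$, and the other feet contribute at most $\nu(\zeta)/N_\alpha$ per stage.

Define
\[
w_0(z)=k^{-p|z|}\nu(z)^{1-p}=k^{p|z|}\nu(z)\rho(z)^{-p}\quad(z\in K),\qquad w_0(x)=w_0(\pi x).
\]
For each $z\in Z_\alpha$ put $\varepsilon_z=\kappa_\alpha b_n^p$, and choose a child $z^*\notin K$ of $z$ and a descending ray from $z^*$. For $x\preceq z^*$, let $i(x)\ge1$ be the distance from $z$ to the vertex of that ray nearest to $x$, and put $w_1(x)=\varepsilon_zk^{p\,i(x)}w_0(z)$. Let $w_1=0$ elsewhere, and let $w=w_0+w_1$. Since $p>1$,
\begin{equation}\label{eq:stalk}
w_1(D_{i-1}(z^*))\simeq\varepsilon_zk^{pi}w_0(z)\qquad(i\ge1).
\end{equation}

\smallskip\noindent\emph{Step 2: the bounded parts.}
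We check that Theorem \ref{thm:p} applies to $w_0$. If $z\in K$ has two children in $K$, their total weight is
\[
k^{-p}\big(q^{1-p}+(1-q)^{1-p}\big)w_0(z)\le\tfrac34k^pw_0(z),
\]
where $q$ is one of the $q_c$. The same bound holds if $z$ has one child in $K$. It follows that $w_0(D_m(z))\lesssim k^{(p-\varepsilon)m}w_0(z)$ on $T$, for some $\varepsilon>0$.

The set $T\setminus K$ is tame. On $K$ the dual weight is $k^{p'|z|}\nu(z)$, and therefore
\[
\sigma(Q_l(\zeta))\simeq k^{p'l}\nu(\zeta),\qquad\tau_l(\zeta)\simeq k^{(p'-1)l}\psi(\zeta),\qquad\text{where }\psi(\zeta)=k^{|\zeta|}\nu(\zeta).
\]
This gives \eqref{B} and \eqref{H}, and reduces \eqref{eq:check} to
\[
\sum_{\zeta\in K,\ \zeta\preceq z,\ \psi(\zeta)>\lambda}\big(\lambda/\psi(\zeta)\big)^p\nu(\zeta)\lesssim\nu(z).
\]
Replace the exponent $p$ by $1/2$. Passing from a vertex to its children in $K$ multiplies the total of $\nu\psi^{-1/2}$ by at most $2^{-1/2}(\sqrt{1/3}+\sqrt{2/3})<0.99$. So each maximal vertex $\zeta_0$ in the sum contributes, together with its descendants, at most $100\nu(\zeta_0)$. This proves \eqref{eq:check}, and hence
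\[
\|\cM f\|_{L^{p,\infty}(w_0)}\lesssim\|f\|_{L^p(w_0)}\le\|f\|_{L^p(w)}.
\]

For $x\preceq z^*$ put $\cR f(x)=k^{-d(x,z)}\cM f(z)$. By \eqref{eq:shift},
\[
\cR f(x)\le\cM f(x)\le\cM_zf(x)+\cR f(x),
\]
where $\cM_z$ is the operator $\cM$ of the subtree rooted at $z^*$. On this subtree $w$ satisfies \eqref{A} and is nondecreasing along descending paths. By Theorem \ref{thm:p}, the operators $\cM_z$ are uniformly of weak type. Their subtrees are disjoint, so it only remains to study $\cR$ from $L^p(w)$ to $L^{p,\infty}(w_1)$. By \eqref{eq:stalk},
\[
\lambda^pw_1(\{\cR f>\lambda\})\simeq\sum_{z\text{ a foot},\ \cM f(z)>k\lambda}\varepsilon_zw_0(z)\cM f(z)^p.
\]
Taking the supremum in $\lambda$,
\begin{equation}\label{eq:Lambda}
\|\cR f\|_{L^{p,\infty}(w_1)}^p\simeq\Lambda(f):=\sum_{z\text{ a foot}}\varepsilon_zw_0(z)\cM f(z)^p.
\end{equation}

For $y\in K$ and $e\ge0$, let $f^e(y)$ be $k^{-e}$ times the sum of $f$ over the vertices $x\in D_e(y)$ with $\pi x=y$. Then $\cM f\le\sum_e\cM f^e$ on $K$. Since $w(x)\ge w(\pi x)$, Jensen's inequality gives $\|f^e\|_{L^p(w)}\le k^{-e/p}\|f\|_{L^p(w)}$. If $f$ is supported in one generation, so is each $f^e$. As $L^{p,\infty}$ is normable, we may assume in all upper bounds that $f$ is supported in $K$.

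\smallskip\noindent\emph{Step 3: the norm.}
Write $f(y)=k^l\nu(y)g_l(y)$ for $y\in K\cap T_l$, and let $g_l=0$ for $l<0$. We regard $\nu$ as a probability measure on the rays of $K$ from $o$, and $g_l$ as a function of the ray. Let $\mathbb E_\zeta$ be the average over the rays through $\zeta$, and let $g_l^*(\xi)=\sup_{\zeta\in\xi}\mathbb E_\zeta g_l$. By Doob's inequality,
\[
\sum_l\int(g_l^*)^p\,d\nu\lesssim\sum_l\int g_l^p\,d\nu=\|f\|_{L^p(w)}^p.
\]
For $z\in K$, the definition of $\cM$ gives
\[
k^{|z|}\cM f(z)=\sup_{s\in\Z}\sum_{\zeta\succeq z,\ s+|\zeta|\ge0}\rho(\zeta)\,\mathbb E_\zeta g_{s+2|\zeta|}.
\]
For $z\in Z_\alpha$ with top $z_0$, put $F(z)=k^{|z|}\cM f(z)\,b_0/\rho(z_0)$. Then
\[
\Lambda(f)=\sum_\alpha\sum_{z\in Z_\alpha}\kappa_\alpha\nu(z)F(z)^p.
\]
By \eqref{eq:top}, every ray $\xi$ through $z$ satisfies
\[
F(z)\le F_\alpha(\xi):=\sup_s\sum_cb^\alpha_c\,g^*_{s+2c}(\xi)+\|b^\alpha\|_\infty\sup_lg_l^*(\xi).
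\]
Apply \eqref{eq:carl} to the maximal elements of $\{z\in Z_\alpha:F(z)>t\}$ and integrate in $t$. Treating even and odd $l$ separately, we get
\begin{equation}\label{eq:upper}
\Lambda(f)\le2\int\sum_\alpha F_\alpha^p\,d\nu\lesssim(1+\|\cS\|)^p\|f\|_{L^p(w)}^p.
\end{equation}

Conversely, fix a finitely supported $a\ge0$ and finitely many types $\alpha$. Let $g_{L+2c}$ be the constant $a_c$, and let the other $g_l$ vanish. We take $L$ so large that $f$ lies below all blocks of these types. Then $\|f\|_{L^p(w)}=\|a\|_p$ and $F\ge(\cS a)_\alpha$ on $Z_\alpha$. By \eqref{eq:carl} and \eqref{eq:Lambda}, $\|M\|_{p,w}\gtrsim\|\cS\|$. Also $\|M\|_{p,w}\ge1$, because $Mf\ge f$.

\smallskip\noindent\emph{Step 4: the generation tests.}
If $f$ is supported in $T_l$, then $F_\alpha\le2\|b^\alpha\|_\infty g_l^*$. The first inequality in \eqref{eq:upper} then gives $\Lambda(f)\lesssim\|f\|_{L^p(w)}^p$, which is the first test.

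For the second test, put $t_z=\lambda k^lb_0/\rho(z_0)$ for each foot $z$. By \eqref{eq:stalk},
\[
\lambda^pw_1\big(T_l\cap\{\cR f>\lambda\}\big)\lesssim\sum_\alpha\kappa_\alpha\sum_{z\in Z_\alpha,\ t_z<F(z)}\nu(z)\,t_z^p.
\]
Along a ray, $t_z$ at least halves from one element of $Z_\alpha$ to the next, by \eqref{eq:top}. So the inner sum is at most $2\int F_\alpha^p\,d\nu\lesssim(n_\alpha+2)^p\|f\|_{L^p(w)}^p$. The choice of $\kappa_\alpha$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
For (b), take $b^\alpha=2^{-\alpha}\chi_{[1,L_\alpha]}$. Then $\|\cS\|\ge2^{-\alpha}L_\alpha^{1/p'}$, which is unbounded for a suitable choice of $L_\alpha$.

For (a), we may assume that $A=(A_{\alpha i})$ has $I\ge1$ rows, none of them zero. Let $L$ be large. For each column $i$ and $1\le h\le L$ choose a power of two $c(i,h)$, all of them distinct, and let $\Gamma$ be the set of these numbers. Two different translates of $\Gamma$ have at most one common point. Put $b^\alpha_{c(i,h)}=L^{-1/p'}A_{\alpha i}$, and $b^\alpha=0$ off $\Gamma$. For large $L$ we have $\sum_\alpha\|b^\alpha\|_\infty^p\le1$. Testing on $a_{c(i,h)}=L^{-1/p}x_i$ gives $\|\cS\|\ge\|A\|$.

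Conversely, let $\|a\|_p=1$ and fix a shift $s_\alpha$ for each row. Obtain $a'$ from $a$ by deleting the points that lie in two different translates $s_\alpha+\Gamma$. This changes each sum $\sum_cb^\alpha_ca_{c+s_\alpha}$ by at most $IL^{-1/p'}\max A_{\alpha i}$. The new sum is $(Ax^{s_\alpha})_\alpha$, where
\[
x^s_i=L^{-1/p'}\sum_ha'_{s+c(i,h)},\qquad\|x^s\|_p\le\|a'\chi_{s+\Gamma}\|_p .
\]
For distinct chosen shifts $s$, the sequences $a'\chi_{s+\Gamma}$ have disjoint supports. Hence $\sum_\alpha(Ax^{s_\alpha})_\alpha^p\le\|A\|^p$. So $\|\cS\|\le\|A\|+1$ for large $L$, and Proposition \ref{prop:S} applies.
\end{proof}

\section{Proofs of the positive results}\label{sec:proofs}

In the proofs of Theorems \ref{thm:one} and \ref{thm:p}, $f\ge0$ is finitely supported, $f_l=f\chi_{T_l}$, and
\[
E=\{4<\cM f\le8\}.
\]
To prove the weak type $(p,p)$ it is enough to show that $w(E)\lesssim\|f\|_{L^p(w)}^p$. Indeed, we can apply this to $2^{-i}f$, sum over $i\ge0$, and use homogeneity and monotone convergence. The next lemma plays the role of the maximum principle for potential operators, as used in \cite{S2}.

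\begin{lem}\label{lem:select}
For each $x\in E$ there is a set $J(x)$ of pairs $(m,n)$, all with the same value of $m+n$, such that $\sum_{J(x)}a_{m,n}f(x)>1$ and, for $(m,n)\in J(x)$ and $z=x^{(m)}$,
\begin{equation}\label{eq:select}
\av f_{D_n(z)}\ge1,\qquad k^m<\cM f(z)\le8k^m.
\end{equation}
In particular, a given vertex $z$ occurs with at most three values of $m$.
\end{lem}

\begin{proof}
Choose $r$ with $\sum_{m+n=r}a_{m,n}f(x)>4$. The terms with $\av f_{D_n(z)}<1$ add up to at most $\sum_mk^{-m}\le2$. If $m_0$ is the least $m$ with $\cM f(x^{(m)})\le k^m$, then by \eqref{eq:shift} the terms with $m\ge m_0$ add up to at most $1$. Discard both groups. The upper bound in \eqref{eq:select} is \eqref{eq:shift}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one} and Corollary \ref{cor:one}}

Clearly (a) implies (b). Let $C_0$ be the best constant in
\[
w(\{\cM f\ge1\})\le C_0\|f\|_{L^1(w)}
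\]
for $f$ supported in one generation, so that (b) means $C_0<\infty$.

\smallskip\noindent\emph{(b) implies (a).}
Testing on $k^j\chi_{\{y\}}$ gives $w(D_j(y))\le C_0k^jw(y)$. Let $E_l=\{\cM f_l\ge1\}$, so that $\sum_lw(E_l)\le C_0\|f\|_{L^1(w)}$.

Take $x\in E'=E\setminus\bigcup_lE_l$ and $(m,n)\in J(x)$. Put $l=|x|-m+n$ and $a=a_{m,n}f(x)=a_{m,n}f_l(x)$. Then $k^{-m}\le a<1$. Let $j\in\{1,\dots,m\}$ be the least integer with $k^ja\ge1$, and let $y=x^{(j)}$. By \eqref{eq:shift} and \eqref{eq:select},
\[
a<k^{1-j},\qquad y\in E_l,\qquad k^j<\cM f(y)\le8k^j.
\]
Thus $y$ determines $j$ up to three choices. Different pairs in $J(x)$ give different values of $l$. Therefore
\begin{align*}
w(E')&\le\sum_{x\in E'}w(x)\sum_{J(x)}a_{m,n}f(x)
\le\sum_l\sum_{y\in E_l}\ \sum_{j:\,k^j<\cM f(y)\le8k^j}k^{1-j}w(D_j(y))\\
&\le3kC_0\sum_lw(E_l)\le3kC_0^2\|f\|_{L^1(w)}.
\end{align*}

\smallskip\noindent\emph{(b) implies (c).}
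We use the greedy algorithm for nested families. Put $Q_i=Q_l(z_i)$ and $c_i=k^{m_i}|Q_i|$. Start with $f=0$ and $I=\emptyset$, and go through the indices in order of increasing $|Q_i|$. If $f(Q_i)\ge c_i$, do nothing. Otherwise add the missing mass at a vertex of $Q_i$ where $w\le t$, remove from $I$ every $i'$ with $Q_{i'}\subset Q_i$, and add $i$ to $I$.

At every step the sets $Q_i$, $i\in I$, are disjoint, they carry $f$, and they satisfy $f(Q_i)=c_i$. At the end, $\cM f\ge1$ on every $D_{m_i}(z_i)$, and $\|f\|_{L^1(w)}\le t\sum_Ic_i$. So (c) holds with $C=C_0$.

\smallskip\noindent\emph{(c) implies (b).}
Let $f$ be supported in $T_l$. Then $\{\cM f\ge1\}$ is the union of the finitely many sets $D_m(z)$ with $f(Q_l(z))\ge k^m|Q_l(z)|$. For $i\in\Z$, apply (c) with $t=2^i$ to the pairs with $2^{i-1}<\min_{Q_l(z)}w\le2^i$. Their union has weight at most $C2^if(\{w>2^{i-1}\})$. Summing in $i$ gives $C_0\le4C$. \qed

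\begin{proof}[Proof of Corollary \ref{cor:one}]
Condition (c) with all $m_i=0$ gives \eqref{eq:C1}. Conversely, take a family of distinct pairs as in (c). Let $I_m$ index the maximal vertices among the $z_i$ with $m_i=m$. By the hypothesis and \eqref{eq:C1},
\[
w\Big(\bigcup_{m_i=m}D_m(z_i)\Big)\lesssim k^{-\varepsilon m}\,t\sum_{i\in I_m}k^m|Q_l(z_i)|.
\]
Sum in $m$, and take for $I$ the $I_m$ for which the last sum is largest.
\end{proof}

\subsection{Proof of Theorem \ref{thm:p}}

Testing the weak type on $\chi_{\{z\}}$ and on $\sigma\chi_{Q_l(z)}$ gives \eqref{A} and \eqref{C}. The last assertion of the theorem is Proposition \ref{prop:comb}. So assume \eqref{A}, \eqref{C} and \eqref{H}, with $\gamma>\max\{1,p-1\}$. Put $h_l(\zeta)=\av f_{Q_l(\zeta)}$, and $h_l(\zeta)=0$ for $|\zeta|>l$. The next lemma adapts Sawyer's argument \cite{S1}.

\begin{lem}\label{lem:h}
For all $l$ and $\lambda>0$ we have $\lambda^pw(\{h_l>\lambda\})\lesssim\|f_l\|_{L^p(w)}^p$.
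\end{lem}

\begin{proof}
Let $g(\zeta)=f(Q_l(\zeta))/\sigma(Q_l(\zeta))$, so that $h_l=g\tau_l$. Let $\mathcal Z_i$ be the set of maximal vertices with $g>2^i$. If $h_l(\zeta)>\lambda$ and $2^i<g(\zeta)\le2^{i+1}$, then $\tau_l(\zeta)>2^{-i-1}\lambda$ and $\zeta\preceq z$ for some $z\in\mathcal Z_i$. By \eqref{C} and Doob's inequality on $(T_l,\sigma)$,
\[
\lambda^pw(\{h_l>\lambda\})\lesssim\sum_{i\in\Z}2^{ip}\sum_{z\in\mathcal Z_i}\sigma(Q_l(z))\lesssim\int_{T_l}(f/\sigma)^p\sigma=\|f_l\|_{L^p(w)}^p.\qedhere
\]
\end{proof}

For $R=1,2,4,\dots$ and $x\in E$, let $J_R(x)$ consist of the pairs in $J(x)$ with $2R\le\min\{m,n\}<4R$. Let $J_0(x)$ consist of those with $\min\{m,n\}\le1$. Put $S_R(x)=\sum_{J_R(x)}a_{m,n}f(x)$, and $S_R=0$ off $E$. By Lemma \ref{lem:select},
\begin{equation}\label{eq:blocks}
w(E)^{1/p}\le\|S_0\|_{L^p(w)}+\sum_{R\ge1}\|S_R\|_{L^p(w)}.
\end{equation}

\smallskip\noindent\emph{Step 1: truncation.}
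Fix $R\ge1$. Let $H_l(\zeta)=h_l(\zeta)$ if $l-|\zeta|<4R$ or $1/2\le h_l(\zeta)\le8k^{6R}$, and let $H_l(\zeta)=0$ otherwise. By H\"older's inequality and \eqref{B}, $h_l(\zeta)^pw(\zeta)\lesssim\int_{Q_l(\zeta)}f^pw$. Use this on the $4R$ generations nearest to $T_l$, and Lemma \ref{lem:h} on the $O(R)$ dyadic ranges of values. We get
\begin{equation}\label{eq:H}
\sum_l\|H_l\|_{L^p(w)}^p\lesssim R\,\|f\|_{L^p(w)}^p.
\end{equation}

For a pair $(m,n)\in J(x)$ we always write $z=x^{(m)}$ and $l=|z|+n$. The set $J_0(x)$ has at most four pairs. For them $h_l(z)=H_l(z)$, with $R=1$, by \eqref{eq:select}. Each $z$ occurs with at most three values of $m$, so \eqref{A} and \eqref{eq:H} give $\|S_0\|_{L^p(w)}\lesssim\|f\|_{L^p(w)}$.

Now let $(m,n)\in J_R(x)$ and $R\le e<2R$. The number $h_l(z)$ is the average of $h_l$ over $D_e(z)$. If $n<4R$, then $H_l=h_l$ on $D_e(z)$. Otherwise $m<4R$, and $h_l\le k^e\cM f(z)\le8k^{6R}$ on $D_e(z)$. The values below $1/2$ account for at most half of the average, because $h_l(z)\ge1$. In both cases, averaging over $e$, we obtain
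\begin{equation}\label{eq:SR}
S_R(x)\le\sum_{(m,n)\in J_R(x)}\frac2R\sum_{e=R}^{2R-1}k^{-m-e}\sum_{\zeta\in D_e(z)}H_l(\zeta).
\end{equation}

\smallskip\noindent\emph{Step 2: light vertices.}
Put $\mu(x)=k^{-p|x|}w(x)$ and $\nu(x)=k^{-p'|x|}\sigma(x)$. Conditions \eqref{A} and \eqref{B} read
\[
\mu(D_m(z))\lesssim\mu(z),\qquad\nu(D_n(z))\lesssim\nu(z).
\]
For $X\subset D_m(z)$ and $Y\subset D_e(z)$, H\"older's inequality gives
\begin{equation}\label{eq:Omega}
w(X)\big(k^{-m-e}H_l(Y)\big)^p\le\Omega\int_YH_l^pw,\qquad
\Omega=\frac{\mu(X)}{\mu(z)}\Big(\frac{\nu(Y)}{\nu(z)}\Big)^{p-1}.
\end{equation}
If $m,e\ge R$, then $\mu(X)\lesssim\mu(D_R(z))$ and $\nu(Y)\lesssim\nu(D_R(z))$. So \eqref{H} gives $\Omega\lesssim R^{-\gamma}$.

Let $t=\lceil C_1\log_k(2R)\rceil$, where $C_1=1+2p/\min\{1,p-1\}$. Call a vertex $y$ with $|y|\ge t$ \emph{$\mu$-light} if $\mu(y)\le k^{-2t}\mu(y^{(t)})$, and define \emph{$\nu$-light} in the same way. Since
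\[
\mu(y)^{1/p}\nu(y)^{1/p'}=k^{-2|y|},
\]
every vertex with $|y|\ge t$ is $\mu$-light or $\nu$-light.

Let $G_\mu(z)$ be the set of all $x$ such that $x\preceq y$ for some $\mu$-light $y\in D_i(z)$ with $t\le i\le2R$. Define $G_\nu(z)$ in the same way. For $i\ge t$, the $\mu$-light vertices of $D_i(z)$ have total mass at most $k^{-t}\mu(D_{i-t}(z))\lesssim k^{-t}\mu(z)$. Hence
\[
\mu(D_m(z)\cap G_\mu(z))\lesssim Rk^{-t}\mu(z),
\]
and likewise for $\nu$. By the choice of $t$, we have $\Omega\lesssim R^{-2p}$ whenever $X\subset G_\mu(z)$ or $Y\subset G_\nu(z)$.

\smallskip\noindent\emph{Step 3: four classes.}
Every term $(x,z,\zeta)$ of \eqref{eq:SR} belongs to at least one of these classes:
\begin{enumerate}
\item $x\in G_\mu(z)$;
\item $\zeta\in G_\nu(z)$;
\item $x\notin G_\mu(z)$, and either $z$ is $\mu$-light or $|z|<t$;
\item $\zeta\notin G_\nu(z)$, and $z$ is $\nu$-light.
\end{enumerate}
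For a given class, let $N$ bound the number of pairs $(m,n)\in J_R(x)$ used by one $x$, and let $L$ bound the number of vertices $z$ associated with one $\zeta$. Let $\Omega_*$ bound $\Omega$ for the sets $X$ and $Y$ that the class determines.

Apply H\"older's inequality in $(m,n)$, Jensen's inequality in $e$, and then \eqref{eq:Omega}. Each $z$ occurs with at most three values of $m$. So, by \eqref{eq:H}, the $p$-th power of the $L^p(w)$ norm of the part of \eqref{eq:SR} in this class is at most a constant times
\[
N^{p-1}\Omega_*\frac LR\sum_l\|H_l\|_{L^p(w)}^p\lesssim N^{p-1}L\,\Omega_*\|f\|_{L^p(w)}^p.
\]

The values of $m$ in $J_R(x)$ lie in two intervals of $2R$ integers each. So we can always take $N=4R$ and $L=R$. In classes (1) and (2) we have $\Omega_*\lesssim R^{-2p}$.

In class (3), two $\mu$-light ancestors of $x$ from the same interval are at distance less than $t$. Otherwise $x$ would lie in $G_\mu$ of the upper one. So we can take $N=3t$. In class (4), for the same reason, two vertices $z$ associated with one $\zeta$ are at distance less than $t$. So we can take $L=t$. Altogether,
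\[
\|S_R\|_{L^p(w)}^p\lesssim\big(R^{-p}+t^{p-1}R^{1-\gamma}+tR^{p-1-\gamma}\big)\|f\|_{L^p(w)}^p.
\]
Since $t\lesssim\log(2R)$ and $\gamma>\max\{1,p-1\}$, the sum over dyadic $R$ in \eqref{eq:blocks} is $\lesssim\|f\|_{L^p(w)}$. \qed

\subsection{Proof of Proposition \ref{prop:dini}}

As in \cite{NT,OR}, we decompose $f$ into the level sets $E_i=\{2^{i-1}<f\le2^i\}$. Put
\[
M_jf(x)=\sup\big\{2^{i+j}k^{-r}:\ |E_i\cap S(x,r)|\ge2^j\big\},
\]
with $\sup\emptyset=0$. Group the indices $i$ according to the dyadic size of $|E_i\cap S(x,r)|$, and sum a geometric series in each group. This gives $Mf\le4\sum_jM_jf$. By the hypothesis,
\[
w(\{M_jf>\lambda\})\le\sum_i\sum_{r:\,k^r<2^{i+j}/\lambda}(\eta_j2^{-j}k^r)^pw(E_i)\lesssim\eta_j^p\lambda^{-p}\|f\|_{L^p(w)}^p.
\]
Since $L^{p,\infty}(w)$ is normable, the weak type follows. For the last assertion, apply \eqref{eq:OR} to finite subsets $F$ of $\{x:|E\cap S(x,r)|\ge2^j\}$. This gives $w(F)\lesssim2^{-jp/\beta}k^{rp}w(E)$. \qed

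\section{Two weight estimates}\label{sec:two}

Let $\Phi$ be a convex increasing bijection of $[0,\infty)$, and put
\[
M_\Phi u(y)=\sup_{r\ge0}\inf\big\{t>0:\av{\Phi(u/t)}_{B(y,r)}\le1\big\}.
\]
The inequality below was proved in \cite{ORS} for $\Phi(t)=t^s$ with $s>1$, and disproved there for $s=1$. Lemma \ref{lem:select} gives the exact range.

\begin{thm}
The estimate
\[
u(\{Mf>\lambda\})\lesssim\frac1\lambda\int_T|f|\,M_\Phi u
\]
holds for all $u\ge0$, all $f$ and all $\lambda>0$ if and only if $\int_1^\infty\Phi^{-1}(t)\,t^{-2}\,dt<\infty$.
\end{thm}

For example, if $\Phi(t)\simeq t\log t\,(\log\log t)^\delta$ at infinity, the estimate holds exactly when $\delta>1$.

\begin{proof}
The integral converges if and only if $\sum_nk^{-n}\Phi^{-1}(k^n)<\infty$. Assume that it does, and let $f$ and $E$ be as in Section \ref{sec:proofs}. By Lemma \ref{lem:select},
\[
u(E)\le3\sum_{z,n}\av f_{D_n(z)}\sup_m\av u_{D_m(z)}
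=3\sum_yf(y)\sum_{n=0}^{|y|}k^{-n}\sup_m\av u_{D_m(y^{(n)})}.
\]
The set $D_m(y^{(n)})$ lies in $B(y,m+n)$ and fills at least a fraction $1/(3k^n)$ of it. By Jensen's inequality and the concavity of $\Phi^{-1}$,
\[
\av u_{D_m(y^{(n)})}\le\Phi^{-1}(3k^n)M_\Phi u(y)\le3\Phi^{-1}(k^n)M_\Phi u(y).
\]
So $u(E)\lesssim\int_TfM_\Phi u$, and the estimate follows as in Section \ref{sec:proofs}.

Conversely, fix $l$. Let $u=\Phi^{-1}(k^n)$ on $T_{l-n}$ for $0\le n\le l$, and $u=0$ elsewhere. For $y\in T_l$, the ball $B(y,r)$ meets $T_{l-n}$ only if $n\le r$, and then in at most $k^{(r-n)/2}$ points. Hence
\[
\int_{B(y,r)}\Phi(u)\le\sum_{n\le r}k^{(r+n)/2}\le4|B(y,r)|,
\]
and so $M_\Phi u\le4$ on $T_l$. On the other hand, $M\chi_{T_l}\ge1/3$ on $T_0\cup\dots\cup T_l$. The estimate for $f=\chi_{T_l}$ therefore gives $\sum_{n\le l}k^{l-n}\Phi^{-1}(k^n)\lesssim k^l$. Divide by $k^l$ and let $l\to\infty$.
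\end{proof}

\end{document}
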